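# A short proof of the Kobayashi–Speh classification of symmetry breaking operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Speh classified the continuous $O(n,1)$-intertwining operators from conformally weighted differential forms on $S^n$ to those on $S^{n-1}$. Their proof rests on the earlier classifications of scalar operators and of differential operators, and on a matrix-valued residue formula. We give a short elementary proof, for all parameters, that assumes none of these results. We also obtain their classification scheme for arbitrary principal series and their branching law for irreducible representations with trivial infinitesimal character.

## 1. Introduction

### The theorems

Let $n\ge3$, $m=n-1$, $\mathbb N=\{0,1,2,\dots\}$ and $G=O(n+1,1)\supset G'=O(n,1)$. Let $(\sigma,V)$ and $(\tau,W)$ be irreducible representations of $O(n)$ and $O(m)$. For $\lambda,\nu\in\mathbb C$ and $\delta,\varepsilon\in\{\pm\}$, let $I_\delta(V,\lambda)$ and $J_\varepsilon(W,\nu)$ be the smooth unnormalized principal series of $G$ and $G'$, parametrized as in [KS2] and recalled in §2. Put
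$$\mathcal H=\operatorname{Hom}_{G'}\big(I_\delta(V,\lambda),J_\varepsilon(W,\nu)\big),$$
and let $\mathcal D\subset\mathcal H$ be the subspace of differential operators. Throughout,
$$\ell=\nu-\lambda,\qquad s=\lambda+\nu-n,\qquad \delta\varepsilon=(-1)^\kappa\quad(\kappa\in\{0,1\}).$$
The parameter is called *special* if $\ell\in\kappa+2\mathbb N$.

The number $[V:W]=\dim\operatorname{Hom}_{O(m)}(V,W)$ is $0$ or $1$. When it is $1$, fix a generator $\Phi$. Let $\psi(x)\in O(n)$ be the reflection in $x^\perp$, and consider the kernel
$$\frac{|x|^{-2\nu}\,|x_n|^{s}(\operatorname{sgn}x_n)^\kappa}{\Gamma\big(\frac{s+1+\kappa}2\big)\,\Gamma\big(\frac{\kappa-\ell}2\big)}\;\Phi\,\sigma(\psi(x)),\qquad x\in\mathbb R^n. \tag{1}$$

**Theorem 1 (classification scheme).**

(a) If the parameter is not special, then $\mathcal D=0$. If $[V:W]=0$, then $\mathcal H=\mathcal D$.

Assume now that $[V:W]=1$.

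(b) The kernel (1) continues to an entire family $A=A_{\lambda,\nu}\in\mathcal H$. If the parameter is not special, then $A\ne0$ and $\mathcal H=\mathbb CA$.

(c) Suppose the parameter is special. Then $\mathcal D\neq0$ and $A\in\mathcal D$. If $A\neq0$, then $\mathcal H=\mathcal D$. If $A=0$, then
$$A'=\lim_{\lambda'\to\lambda}\Gamma\big(\tfrac{\lambda'-\nu+\kappa}2\big)A_{\lambda',\nu}$$
exists, is not a differential operator, and $\mathcal H=\mathbb CA'\oplus\mathcal D$.

(d) Suppose $\sigma$ or $\sigma\otimes\det$ occurs in $(\mathbb C^n)^{\otimes N}$. Then $A=0$, and hence $\dim\mathcal H\ge2$, at every special parameter with $\nu\in-N-\mathbb N$.

**Theorem 2 (main theorem).** Let $V=\Lambda^i\mathbb C^n$ and $W=\Lambda^j\mathbb C^{m}$, with $0\le i\le n$ and $0\le j\le m$.

(a) Let $j\in\{i-1,i\}$. At every special parameter, $\mathcal D$ is spanned by one nonzero operator $D$. The operator $A$ vanishes exactly when the parameter is special and one of the following holds:

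- $\nu\in\{-1,-2,\dots\}$;
- $\nu=0$ and $i\in\{0,n\}$;
- $j=i$ and $\lambda=\nu=i$;
- $j=i-1$ and $\lambda=\nu=n-i$.

At these parameters $\mathcal H=\mathbb CA'\oplus\mathbb CD$ has dimension $2$. At all others $\mathcal H=\mathbb CA$ has dimension $1$.

(b) Let $j=i+1$. Then $\dim\mathcal H=1$ if the parameter is special, $\nu=i+1$, and either $\lambda=i$, or $i=0$ and $\lambda\in-\mathbb N$. For $j=i-2$ the same holds with $n-i$ in place of $i$ in these conditions.

(c) In all remaining cases $\mathcal H=0$.

The operator $D$ and the generators in (b) are written out in §5.

The irreducible smooth admissible representations of $G$ and $G'$ with trivial infinitesimal character are denoted $\Pi_{i,\delta}$ $(0\le i\le n+1)$ and $\pi_{j,\varepsilon}$ $(0\le j\le n)$; see §6.

**Theorem 3.** The space $\operatorname{Hom}_{G'}(\Pi_{i,\delta},\pi_{j,\varepsilon})$ has dimension $1$ if $j\in\{i-1,i\}$ and $\delta=\varepsilon$. It is zero otherwise.

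### Previous work

These theorems are due to Kobayashi and Speh [KS2]. Theorem 1 contains their Theorems 1.1–1.3 and 3.13. Theorem 2 is their Theorems 3.19, 3.25 and 3.26. Theorem 3 is their Theorems 4.1 and 4.2.

Their proof imports three substantial results:

- the analytic continuation, zeros and residues of the scalar operators [KS1];
- the classification of the differential operators on forms by Kobayashi, Kubo and Pevzner [KKP], which extends Juhl's scalar case [J] and was obtained independently by Fischmann, Juhl and Somberg [FJS];
- Kobayashi's matrix-valued residue formula [K1].

It also uses branching laws for generalized Verma modules and, for Theorem 3, explicit $(K,K')$-spectra and functional equations.

Frahm and Ørsted [FØ] and Frahm and Weiske [FW] give other treatments of spherical principal series. Kobayashi's stability theorem [K2] shows that multiplicities are constant on certain regions of parameters, leaving the value on each region to be determined. I know of no complete proof of Theorem 2 other than that of [KS2].

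### What is new

The contribution is the proof, which uses none of the results just listed.

1. One formula in polar coordinates gives the continuation of $A$ for all $V$ and $W$. It also shows that, at special parameters, the coefficients of $A$ are moments of a distribution on a sphere. Theorem 1 follows directly (§3).
2. Four Gaussian moments locate the zeros of $A$, in place of the residue formula (§4).
3. Splitting forms into tangential and normal parts reduces the classification of differential operators to three scalar polynomials. All three come from Juhl's polynomial and its gradient (§5).
4. The operators of Theorem 3 are restriction of differential forms, up to twists by characters (§6).

Several ingredients are borrowed. The description of a kernel in two charts and the use of Hodge duality are as in [KS2] and [KKP]. Polar coordinates were used for scalar kernels in [KS1] and [FW]. The obstruction to extending a homogeneous distribution is classical [H, §3.2]. Passing to a differential equation for the symbol is Kobayashi's F-method [KP].

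The standard facts we assume are stated where they are used. Apart from $[V:W]\le1$, they are Frobenius reciprocity, homogeneous distributions on the line, Weyl's first fundamental theorem and, for Theorem 3 only, the composition series of the principal series.

## 2. The model

We use the noncompact picture. For $f\colon\mathbb R^n\to V$ put
$$(wf)(y)=|y|^{-2\lambda}\sigma(\psi(y))\,f(y/|y|^2).$$
The space $I_\delta(V,\lambda)$ consists of the smooth $f$ for which $wf$ extends smoothly across $0$. Thus $f$ and $wf$ are the expressions, in two charts, of a section of a bundle on $S^n=\mathbb R^n\cup\{\infty\}$. The group $G$ is generated by the following elements:

- the involution $w$ and the translations;
- $B\in O(n)$, acting by $(Bf)(x)=\sigma(B)f(B^{-1}x)$;
- $c\in\mathbb R^\times$, acting by $f\mapsto|c|^\lambda f(c\,\cdot)$, times the sign $\delta$ if $c<0$.

The subgroup $G'$ is obtained by allowing only translations along $\mathbb R^m=\{x_n=0\}$ and $B\in O(m)$. The space $J_\varepsilon(W,\nu)$ is described in the same way on $\mathbb R^m$.

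By Frobenius reciprocity, $T\mapsto K$, where $K(f)=(Tf)(0)$, identifies $\mathcal H$ with the space of continuous linear maps $K\colon I_\delta(V,\lambda)\to W$ that are equivariant for the stabilizer of $0$ in $G'$. Explicitly:

- **(K1)** $K(Bf)=\tau(B)K(f)$ for $B\in O(m)$.
- **(K2)** $K(f(c\,\cdot))=|c|^{\ell}(\operatorname{sgn}c)^\kappa K(f)$ for $c\in\mathbb R^\times$.
- **(K3)** $K\circ w$ is invariant under translations along $\mathbb R^m$.

We identify $T$ with its kernel $K$, which is a distribution on $S^n$. Then $\mathcal D$ consists of the kernels supported at $0$. These have the form $K(f)=(F(\partial)f)(0)$ for a $\operatorname{Hom}(V,W)$-valued polynomial $F$, called the *symbol*. The corresponding operator is $Tf=(F(\partial)f)|_{x_n=0}$.

Multiplication by $(1+|x|^2)^\lambda$ identifies $I_\delta(V,\lambda)$ with the fixed Fréchet space $I_\delta(V,0)$. Holomorphic families of kernels are understood on this fixed space. The group action on it is holomorphic in $\lambda$, so (K1)–(K3) persist under analytic continuation. In particular, if a one-parameter holomorphic family of solutions is divided by a scalar function and the quotient is holomorphic, then the quotient is a solution at every point.

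For $z\in\mathbb C$ put
$$h_z(t)=\frac{|t|^z(\operatorname{sgn}t)^\kappa}{\Gamma\big(\frac{z+1+\kappa}2\big)}.$$
We use the following classical facts [GS, Ch. I]. The family $h_z\in\mathcal D'(\mathbb R)$ is entire and nowhere zero. Each $h_z$ spans the space of distributions that are homogeneous of degree $z$ and have parity $(-1)^\kappa$. If $\ell\in\kappa+2\mathbb N$, then $h_{-\ell-1}$ is a nonzero multiple of the $\ell$-th derivative of the Dirac mass.

## 3. Proof of Theorem 1

**Step 1: away from the origin.** Let $K\in\mathcal H$, and consider the distribution $\varphi\mapsto K(w\varphi)$ on $C_c^\infty(\mathbb R^n,V)$. By (K3) it depends only on $y_n$. By (K1) it then takes values in $\operatorname{Hom}_{O(m)}(V,W)$. Since
$$w(\varphi(c\,\cdot))=|c|^{-2\lambda}(w\varphi)(c^{-1}\,\cdot),$$
(K2) says that it is homogeneous of degree $s$ and has parity $(-1)^\kappa$. Hence there is a unique $\Phi_K\in\operatorname{Hom}_{O(m)}(V,W)$ with
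$$K(w\varphi)=\int h_s(y_n)\,\Phi_K\varphi(y)\,dy\qquad(\varphi\in C_c^\infty).$$
This gives an exact sequence
$$0\to\mathcal D\to\mathcal H\xrightarrow{\,K\mapsto\Phi_K\,}\operatorname{Hom}_{O(m)}(V,W). \tag{2}$$

For $K\in\mathcal D$, (K2) reads $F(c\zeta)=|c|^\ell(\operatorname{sgn}c)^\kappa F(\zeta)$. A nonzero polynomial can satisfy this only if $\ell\in\kappa+2\mathbb N$. This proves (a). From now on assume $[V:W]=1$.

**Step 2: construction of $A$.** Define
$$U_s(\varphi)=\int_{S^{n-1}}h_s(\omega_n)\,\Phi\,\sigma(\psi(\omega))\,\varphi(\omega)\,d\omega .$$
This is an entire family of distributions on $S^{n-1}$, because $\omega_n$ is a local coordinate near $\{\omega_n=0\}$.

Suppose $\operatorname{Re}s>-1$ and $\operatorname{Re}\ell<0$. Since $wf=O(|y|^{-2\operatorname{Re}\lambda})$ at infinity, the left side below converges absolutely for every $f\in I_\delta(V,\lambda)$. The substitution $y=\omega/r$ gives
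$$\int h_s(y_n)\,\Phi\,(wf)(y)\,dy=\int_0^\infty r^{-\ell-1}\,U_s(f(r\,\cdot))\,dr. \tag{3}$$
Let $A(f)$ be this quantity divided by $\Gamma(\frac{\kappa-\ell}2)$. The left side shows that $A$ satisfies (K1)–(K3). The right side shows that $A$ is integration against (1).

The function $r\mapsto U_s(f(r\,\cdot))$ is smooth on $\mathbb R$ and has parity $(-1)^\kappa$. Therefore
$$A(f)=\frac1{\Gamma(\frac{\kappa-\ell}2)}\int h_s(y_n)\,\Phi\,(wf)(y)\,dy=\frac12\int_{\mathbb R}h_{-\ell-1}(r)\,U_s(f(r\,\cdot))\,dr. \tag{4}$$
The first expression is an entire family of distributions on $S^n\setminus\{0\}$. The second is an entire family on $S^n\setminus\{\infty\}$: it is a tensor product of two entire families, applied to the test function $f(r\omega)$ on $\mathbb R\times S^{n-1}$. The two agree on the overlap by analytic continuation.

So $A$ is an entire family in $\mathcal H$, and
$$\Phi_A=\Phi\big/\Gamma\big(\tfrac{\kappa-\ell}2\big). \tag{5}$$
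Together with (2) and (a), this proves (b). Note also that (3) holds for all parameters when $f\in C_c^\infty(\mathbb R^n\setminus\{0\},V)$.

**Step 3: moments.** For the rest of the proof the parameter is special. By (5), $A\in\mathcal D$. By (4), $A(f)$ is a nonzero constant times $U_s(f_\ell)$, where $f_\ell$ is the term of degree $\ell$ in the Taylor series of $f$ at $0$. Let $\mathcal P_\ell$ be the space of $V$-valued homogeneous polynomials of degree $\ell$. Then
$$A=0\iff U_s(v)=0\ \text{ for all }v\in\mathcal P_\ell. \tag{6}$$

**Step 4: $\mathcal H\ne\mathcal D$ if and only if $A=0$.** Suppose $A=0$. The poles of $\Gamma$ are simple, so the limit $A'$ exists and lies in $\mathcal H$. By (5), $\Phi_{A'}=\Phi$. Now (2) gives $\mathcal H=\mathbb CA'\oplus\mathcal D$.

Conversely, suppose that $K\in\mathcal H$ has $\Phi_K=\Phi$. Take $v\in\mathcal P_\ell$ and $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $f(x)=\eta(|x|)v(x)$. By (K2), $K$ annihilates
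$$2^{-\ell}f(2x)-f(x)=\big(\eta(2|x|)-\eta(|x|)\big)v(x).$$
This function has compact support in $\mathbb R^n\setminus\{0\}$, so (3) gives
$$0=U_s(v)\int_0^\infty\big(\eta(2r)-\eta(r)\big)\frac{dr}r=-U_s(v)\log2 .$$
Thus $A=0$ by (6).

**Step 5: $\mathcal D\neq0$.** Fix $\ell$ and move along the line $\nu-\lambda=\ell$, on which $s$ is a coordinate. For real $s>0$ and $v_0\in V$, the vector $U_s(x_n^\ell v_0)$ is a positive multiple of the average of $\Phi\sigma(\psi(\omega))v_0$ for the measure $|\omega_n|^{s+\ell}d\omega$. As $s\to+\infty$, this average tends to $\Phi\sigma(\psi(e_n))v_0$, which is nonzero for suitable $v_0$.

By (6), $A$ is not identically zero on the line. At each point of the line, its first nonzero Taylor coefficient along the line is a nonzero element of $\mathcal D$. This completes (c).

**Step 6: Gaussian moments.** For a polynomial $b$ put
$$\mu(b)=\int_{\mathbb R^n}h_s(x_n)\,b(x)\,e^{-|x|^2}dx .$$
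This is entire in $s$. If $b$ is homogeneous of degree $k$, then polar coordinates and analytic continuation give
$$\int_{S^{n-1}}h_s(\omega_n)b(\omega)\,d\omega=2\mu(b)\big/\Gamma\big(\tfrac{s+n+k}2\big).$$

Under the hypothesis of (d), $R(x)=|x|^{2N}\Phi\sigma(\psi(x))$ is a homogeneous polynomial of degree $2N$. Indeed, $|x|^2\psi(x)$ is quadratic and $\det\psi(x)=-1$. Since $s+n+\ell=2\nu$, we obtain
$$U_s(v)=\frac{2\,\mu(Rv)}{\Gamma(\nu+N)}\qquad(v\in\mathcal P_\ell). \tag{7}$$
Now (d) follows from (6). $\square$

## 4. Differential forms: the zeros of $A$

Let $V=\Lambda^i\mathbb C^n$ and $W=\Lambda^j\mathbb C^m$, and write $I_\delta(i,\lambda)$ and $J_\varepsilon(j,\nu)$ for the principal series. Let $\theta_v$ and $\iota_v$ denote exterior and interior multiplication by a vector $v$, with $\theta_a=\theta_{e_a}$ and $\iota_a=\iota_{e_a}$. Let $\operatorname{pr}\colon\Lambda^k\mathbb C^n\to\Lambda^k\mathbb C^m$ be the orthogonal projection.

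We have $\Lambda^i\mathbb C^n=\Lambda^i\mathbb C^m\oplus e_n\wedge\Lambda^{i-1}\mathbb C^m$. So $[V:W]=1$ exactly when $j\in\{i-1,i\}$.

The Hodge star gives $I_\delta(i,\lambda)\otimes\det\cong I_\delta(n-i,\lambda)$, and similarly for $G'$. Conjugation by it identifies the problems for $(i,j)$ and $(n-i,\,n-1-j)$. It preserves $\mathcal D$ and, up to a nonzero constant, the family $A$. It exchanges $j=i$ with $j=i-1$, and $j=i+1$ with $j=i-2$. **It therefore suffices to prove Theorem 2 for $j\ge i$.**

In this section $j=i$ and $\Phi=\operatorname{pr}$. By Theorem 1(b), we may assume that the parameter is special. Since $\int h_s(t)t^\kappa e^{-t^2}dt=1$, we have
$$\mu(x_1^{2k}x_n^\kappa)>0\qquad(k\in\mathbb N). \tag{8}$$

If $i=0$, take $N=0$ and $R=1$. Then (6)–(8) show that $A=0$ if and only if $\nu\in-\mathbb N$.

If $1\le i\le m$, take $N=1$ and $R(x)=\operatorname{pr}\circ(|x|^2-2\theta_x\iota_x)$. By (6) and (7), the list of zeros in Theorem 2 follows from the next lemma.

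**Lemma 4.** We have $\mu(Rv)=0$ for all $v\in\mathcal P_\ell$ if and only if $\lambda=\nu=i$.

*Proof.* Put $\alpha=e_1\wedge e_2\wedge\dots\wedge e_i$ and $\beta=e_n\wedge e_2\wedge\dots\wedge e_i$. The $\alpha$-components of $R\alpha$ and $R\beta$ are, respectively,
$$|x|^2-2(x_1^2+\dots+x_i^2)\qquad\text{and}\qquad-2x_1x_n .$$

If $\ell$ is odd, then $\mu(Rv)\neq0$ for $v=x_1^\ell\beta$, by (8).

Let $\ell$ be even. Multiplying an even monomial of degree $k$ in $x_a$ by $x_a^2$ multiplies its moment by $\frac{k+1}2$ if $a<n$, and by $\frac{k+s+1}2$ if $a=n$. Hence the $\alpha$-component of $\mu(Rv)/\mu(x_1^\ell)$ equals
$$\begin{array}{ll}
\lambda-i&\text{for }v=x_1^\ell\,\alpha,\\[2pt]
\nu-i&\text{for }v=x_m^\ell\,\alpha,\ \text{ if }i<m,\\[2pt]
m-\lambda-\nu\quad&\text{for }v=x_1^{\ell-1}x_n\,\beta,\ \text{ if }\ell\ge2 .
\end{array}$$
Suppose all moments vanish. Then $\lambda=i$. If $i<m$, the second line gives $\nu=i$. If $i=m$ and $\ell\ge2$, the third line gives $\nu=0<\lambda$, which is impossible. So $\lambda=\nu=i$ in both cases.

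Conversely, let $\lambda=\nu=i$. Then $\mathcal P_\ell=V$, and $v\mapsto\mu(Rv)$ is $O(m)$-equivariant, hence a multiple of $\operatorname{pr}$. By the first line, the multiple is $0$. $\square$

## 5. Differential forms: the differential operators

It remains to compute $\mathcal D$ at special parameters when $j\geq i$. Conditions (K1) and (K2) say that the symbol $F(\zeta)$ is $O(m)$-equivariant and homogeneous of degree $\ell$. Condition (K3) says that $K\circ w\partial_aw=0$ for $1\le a\le m$.

### The equations

When $\lambda=i$, the operator $w$ is pull-back of forms by the inversion. In that case $-w\partial_aw$ is the Lie derivative along the vector field $Z_a=2x_a\sum_bx_b\partial_b-|x|^2\partial_a$. For general $\lambda$ one conjugates by $|x|^{2(\lambda-i)}$, which adds $2(\lambda-i)x_a$. Thus
$$-w\partial_aw=Z_a+2\lambda x_a+2\sum_{b=1}^nx_b\Sigma_{ab},\qquad\Sigma_{ab}=\theta_a\iota_b-\theta_b\iota_a .$$
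Apply this to $e^{x\cdot\zeta}v$ with $v\in V$, and use $K(x^\gamma e^{x\cdot\zeta}v)=\partial^\gamma F(\zeta)v$ and Euler's identity. Condition (K3) becomes
$$(\nu-1)\partial_aF+\sum_{b=1}^n(\partial_bF)\Sigma_{ab}-\tfrac12\zeta_a\Delta F=0\qquad(1\le a\le m). \tag{9}$$

Write $\zeta=(\xi,t)\in\mathbb C^m\times\mathbb C$, and split $F$ as
$$F(\alpha+e_n\wedge\beta)=X\alpha+Y\beta\qquad(\alpha\in\Lambda^i\mathbb C^m,\ \beta\in\Lambda^{i-1}\mathbb C^m).$$
Let $L_a$ be the operator on the left of (9) with the sum restricted to $b\le m$; here $\Delta$ is still the Laplacian in all $n$ variables. Since $\Sigma_{an}(\alpha+e_n\wedge\beta)=\theta_a\beta-e_n\wedge\iota_a\alpha$, equation (9) is equivalent to
$$L_aX=Y_t\,\iota_a,\qquad L_aY=-X_t\,\theta_a\qquad(1\le a\le m). \tag{10}$$

Put $u=\frac12\sum_a\xi_a^2$, $\theta=\theta_\xi$ and $\iota=\iota_\xi$. Subscripts $u$ and $t$ denote partial derivatives, and $u$ has degree $2$.

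Every $O(m)$-equivariant polynomial $H(\xi)\colon\Lambda^k\mathbb C^m\to\Lambda^j\mathbb C^m$ is a $\mathbb C[u]$-combination of those among $1,\theta,\iota,\theta\iota$ that map $\Lambda^k$ to $\Lambda^j$. Indeed, by Weyl's first fundamental theorem [W], the invariant
$$\langle H(\xi)(v_1\wedge\dots\wedge v_k),\,v_1'\wedge\dots\wedge v_j'\rangle$$
is a polynomial in the inner products of $\xi$, the $v$'s and the $v'$'s. Alternation kills each monomial in which two of the $v$'s are paired with each other or are both paired with $\xi$, and likewise for the $v'$'s. The remaining monomials give the four operators listed.

Consequently $F=0$ if $j\ge i+2$. In the other two cases there are homogeneous $p,q,g\in\mathbb C[u,t]$, of degrees $\ell$, $\ell-2$, $\ell-1$ respectively, with
$$\begin{array}{lll}
X=g\,\theta,&Y=0&\text{if }j=i+1,\\[2pt]
X=p+q\,\theta\iota,\quad&Y=g\,\theta\quad&\text{if }j=i.
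\end{array}$$

### Three formulas

For $f\in\mathbb C[u,t]$ put $\mathcal G_\nu f=(\nu-1)f_u-\frac12\Delta f$, where $\Delta f=mf_u+2uf_{uu}+f_{tt}$. Then $\mathcal G_{\nu-1}=\mathcal G_\nu-\partial_u$ and $\partial_u\mathcal G_\nu=\mathcal G_{\nu-1}\partial_u$. On $\Lambda^k\mathbb C^m$ we have
$$\begin{aligned}
L_a(f)&=(\mathcal G_\nu f)\,\xi_a+f_u\,(\theta_a\iota-\theta\iota_a),\\
L_a(f\theta)&=(\mathcal G_{\nu-1}f)\,\xi_a\theta+(\nu-1-k)f\,\theta_a-f_u\,\theta_a\theta\iota,\\
L_a(f\theta\iota)&=(\mathcal G_{\nu-1}f)\,\xi_a\theta\iota+(\nu-k)f\,\theta_a\iota+\big((\nu+k-m-2)f-2uf_u\big)\,\theta\iota_a .
\end{aligned} \tag{11}$$

To check these, let $H(\xi)$ be homogeneous of degree $r$. The Leibniz rule gives
$$L_a(fH)=(\mathcal G_{\nu-r}f)\,\xi_aH+f_u\,H(\theta_a\iota-\theta\iota_a)+f\,L_aH .$$
The anticommutation relations and $\sum_b\theta_b\iota_b=k$ give $\Delta(\theta\iota)=2k$ and, summing over $b\le m$,
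$$\sum_b\theta_b\Sigma_{ab}=-k\theta_a,\qquad\sum_b\iota_b\Sigma_{ab}=(k-m)\iota_a,\qquad\sum_b\theta_b\,\iota\,\Sigma_{ab}=k\xi_a-(k-1)\theta_a\iota-\theta\iota_a .$$
Hence $L_a\theta=(\nu-1-k)\theta_a$ and $L_a(\theta\iota)=(\nu-k)\theta_a\iota+(\nu+k-m-2)\theta\iota_a$. Finally,
$$\theta(\theta_a\iota-\theta\iota_a)=-\theta_a\theta\iota,\qquad\theta\iota(\theta_a\iota-\theta\iota_a)=\xi_a\theta\iota-2u\,\theta\iota_a .$$
This proves (11).

### The scalar case $i=j=0$

By (11), the equation is $\mathcal G_\nu p=0$. For a homogeneous $f$, let $[f]$ be the coefficient of the unique monomial of that degree in which $t$ has exponent $0$ or $1$. We have
$$\mathcal G_\nu(u^kt^r)=k\big(\nu-\tfrac m2-k\big)u^{k-1}t^r-\tfrac12r(r-1)\,u^kt^{r-2}. \tag{12}$$
So $[f]$ and $\mathcal G_\nu f$ determine the other coefficients of $f$ one after another, and $[f]$ can be prescribed freely. Thus **for every $\nu$, the kernel of $\mathcal G_\nu$ is one-dimensional in each degree $\ell\ge0$.** It is spanned by Juhl's polynomial
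$$\phi=\phi_{\lambda,\nu}=\sum_{k=0}^{\lfloor\ell/2\rfloor}\frac{\prod_{r=k+1}^{\lfloor\ell/2\rfloor}(\nu-\frac m2-r)}{k!\,(\ell-2k)!}\,(2u)^k(2t)^{\ell-2k}.$$
This is the symbol of $D$ when $i=j=0$.

### The case $j=i+1$

**Lemma 5.** Let $0\le k\le m-1$ and $r\in\mathbb N$. Then $L_a(u^r\theta)=0$ on $\Lambda^k\mathbb C^m$ for all $a$ if and only if $r=0$ and $\nu=k+1$.

*Proof.* For $r=0$ this is immediate from (11), so we only have to show that the equations force $r=0$. At $\xi=e_1$, the equations for $a=1$ and $a=2$ read
$$r(2\nu-2-m-2r)+\nu-1-k=0,\qquad\theta_2\,(\nu-1-k-2r\,\theta_1\iota_1)=0 .$$
Apply the second to the standard basis vectors that do not contain $e_2$. This gives $\nu=k+1$ if $k\le m-2$, and $\nu=k+1+2r$ if $k\ge1$.

If both apply, then $r=0$. Otherwise, since $m\ge2$, we have $(k,\nu)=(0,1)$ or $(k,\nu)=(m-1,\,m+2r)$. In either case the first equation becomes $r(m+2r)=0$, so $r=0$. $\square$

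Now let $X=g\theta$ and $Y=0$, with $g\ne0$.

If $i\ge1$, the second equation of (10) is $g_t\,\theta\theta_a=0$ on $\Lambda^{i-1}\mathbb C^m$. Since $i+1\le m$, this forces $g_t=0$. By Lemma 5, the first equation then holds exactly when $g$ is constant and $\nu=i+1$. So $\ell=1$ and $(\lambda,\nu)=(i,i+1)$.

If $i=0$, the only equations are $(\mathcal G_{\nu-1}g)\,\xi_a\xi+(\nu-1)g\,e_a=0$. Since $m\ge2$, they say that $\nu=1$ and $\mathcal G_{\nu-1}g=0$. For each $\ell\ge1$, that is, for each $\lambda\in-\mathbb N$, the solutions form a line.

In both cases $\mathcal D$ is spanned by the operator with symbol $\phi_{\lambda,\nu-1}\,\theta\circ\operatorname{pr}$. By Theorem 1(a), this proves parts (b) and (c) of Theorem 2.

### The case $j=i\ge1$

If $\ell=0$, the solutions are the multiples of $\operatorname{pr}$, and $D$ is restriction of forms. Assume $\ell\ge1$. By (11), the equations (10) become
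$$(\mathcal G_\nu p)\,\xi_a+(\mathcal G_{\nu-1}q)\,\xi_a\theta\iota+\big(p_u+(\nu-i)q\big)\theta_a\iota+\big((\nu+i-m-2)q-2uq_u-p_u-g_t\big)\theta\iota_a=0 \tag{13}$$
on $\Lambda^i\mathbb C^m$, and
$$(\mathcal G_{\nu-1}g+q_t)\,\xi_a\theta+\big(p_t+(\nu-i)g\big)\theta_a+(q_t-g_u)\,\theta_a\theta\iota=0 \tag{14}$$
on $\Lambda^{i-1}\mathbb C^m$. In (14) we used $\theta\iota\theta_a=\xi_a\theta+\theta_a\theta\iota$.

**Existence.** Take $p=(\nu-i)\phi$, $q=-\phi_u$ and $g=-\phi_t$. Since $\mathcal G_\nu\phi=0$, all seven coefficients in (13) and (14) vanish. For example, the last coefficient in (13) is $-2\mathcal G_\nu\phi$. So we may define $D\in\mathcal D$ by the symbol
$$F=\operatorname{pr}\circ\big((\nu-i)\,\phi-\theta_\zeta\,\iota_{\nabla\phi}\big). \tag{15}$$

This symbol is nonzero. Indeed, suppose $Y=-\phi_t\theta$ vanishes. Then $\phi$ is a multiple of $u^{\ell/2}$, and $2\nu=m+\ell$ by (12). If $i<m$, then $X\ne0$ because $\phi_u\ne0$ and $1,\theta\iota$ are independent. If $i=m$, then $\theta\iota=2u$ and $X=(\nu-m-\ell)\phi=-\nu\phi\ne0$.

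**Uniqueness for $i<m$.** Evaluate (13) with $\xi$ a nonzero multiple of $e_1$, first for $a=2$ and then for $a=1$. On $\Lambda^i\mathbb C^m$ the operators $\theta_2\iota_1,\theta_1\iota_2$ are independent, and so are $1,\theta_1\iota_1$. Hence all four coefficients in (13) vanish.

Suppose $\ell\ge2$. Since $\mathcal G_{\nu-1}q=0$, the polynomial $q$ lies in a fixed line. It is therefore enough to show that $q=0$ implies $F=0$. If $q=0$, the other three coefficients give $p_u=0$, $p_{tt}=0$ and $g_t=0$. As $p$ has degree $\ell\geq2$, it vanishes. Then $L_a(g\theta)=0$ by (10). Since $g$ is a multiple of a positive power of $u$, Lemma 5 gives $g=0$.

If $\ell=1$, then $q=0$, $p=c_1t$ and $g=c_2$. Equation (14) gives $c_1+(\nu-i)c_2=0$. So $\dim\mathcal D\le1$ in both cases.

**Uniqueness for $i=m$.** On $\Lambda^m\mathbb C^m$ we have $\theta\iota=2u$, so we may take $q=0$; we also have $\theta_a\iota=\theta\iota_a=\xi_a$ there. On $\Lambda^{m-1}\mathbb C^m$ we have $\theta_a\theta\iota=2u\,\theta_a-\xi_a\theta$. Separating coefficients as before, (13) and (14) become
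$$\mathcal G_\nu p=g_t,\qquad\mathcal G_\nu g=0,\qquad p_t=2ug_u+(m-\nu)g .$$
By the first two equations, the numbers $[p]$ and $[g]$ determine the solution. It remains to find one nontrivial linear relation between them.

If $\ell=2k+1$, the third equation at $t=0$ gives $[p]=(2k+m-\nu)[g]$.

If $\ell=2k$, differentiate the third equation in $t$, substitute the resulting $p_{tt}$ into the first, and set $t=0$. This gives
$$k(2\nu-2k-m)\,[p]=(2k+m-\nu)\,[g].$$
The two coefficients cannot both vanish, because $k\ge1$ and $(2\nu-2k-m)+2(2k+m-\nu)=2k+m\neq0$.

Thus $\mathcal D=\mathbb CD$ in every case. Together with Theorem 1 and §4, this proves Theorem 2. $\square$

*Remark.* Comparing coefficients gives $\phi_u=2\phi_{\lambda+1,\nu-1}$ and $\phi_t-t\phi_u=2\gamma\,\phi_{\lambda,\nu-1}$, where $\gamma=1$ for odd $\ell$ and $\gamma=s/2$ for even $\ell$. Since $\nabla\phi=\phi_u\zeta+(\phi_t-t\phi_u)e_n$, the symbol (15) is twice that of the operator $\mathbb C^{i,i}_{\lambda,\nu}$ of [KKP] and [KS2]. Up to sign, $A$ and $A'$ are the normalized and renormalized operators of [KS2].

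## 6. Proof of Theorem 3

### The representations

Let $\chi$ be the character of $G$ that equals $-1$ exactly on the elements exchanging the two halves of the light cone. Then $I_\delta(i,\lambda)\otimes\chi=I_{-\delta}(i,\lambda)$, and $I_{(-1)^i}(i,i)$ is the space $\Omega^i(S^n)$ of $i$-forms with its natural action.

The representation $\Pi_{i,(-1)^i}$ is the space of constants for $i=0$, the space of exact $i$-forms for $1\le i\le n$, and $H^n(S^n)$ for $i=n+1$. The other sign is defined by $\Pi_{i,-\delta}=\Pi_{i,\delta}\otimes\chi$. The de Rham complex gives exact sequences
$$0\to\Pi_{i,\delta}\to I_\delta(i,i)\to\Pi_{i+1,-\delta}\to0\qquad(0\le i\le n). \tag{16}$$
The $\pi_{j,\varepsilon}$ are defined in the same way on $S^{n-1}$.

We use two classical facts about each group separately. First, the $\Pi_{i,\delta}$ are irreducible, pairwise inequivalent, and exhaust the irreducible smooth admissible representations with trivial infinitesimal character ([BW, Ch. VI]; see [KKP, §2.3] for the disconnected group). Second, $I_\delta(i,\lambda)$ and $I_\delta(i,n-\lambda)$ have the same character, and hence the same composition factors.

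These facts imply
$$\Pi_{i,\delta}\otimes\det\cong\Pi_{n+1-i,-\delta}. \tag{17}$$
For $i=0$ this holds because $G$ acts on $H^n(S^n)$ by $\det\cdot\chi^n$. To pass from $i$ to $i+1$, use (16) to compare the two composition factors of $I_\delta(i,i)\otimes\det\cong I_\delta(n-i,i)$ with those of $I_\delta(n-i,n-i)$.

### The proof

Put $\mathcal M=\operatorname{Hom}_{G'}(\Pi_{i,\delta},\pi_{j,\varepsilon})$. Twisting both sides by $\det$ and using (17), we may assume $j\ge i$. We must show that $\dim\mathcal M=1$ if $j=i$ and $\delta=\varepsilon$, and that $\mathcal M=0$ otherwise. This is clear for $i=0$, because $\Pi_{0,\delta}|_{G'}=\pi_{0,\delta}$. So let $1\le i\le j\le n$.

**Existence.** Restriction $\Omega^{i-1}(S^n)\to\Omega^{i-1}(S^{n-1})$ is surjective, and it preserves constants and exact forms. By (16), after twisting by $\chi$ if necessary, it induces a surjection $\Pi_{i,\delta}\to\pi_{i,\delta}$.

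**Upper bound for $j<n$.** By (16),
$$\mathcal M\subset\operatorname{Hom}_{G'}\big(I_{-\delta}(i-1,i-1),\,J_\varepsilon(j,j)\big).$$
By Theorem 2(b) and (c), the right side has dimension $1$ if $j=i$ and $\delta=\varepsilon$, and is zero otherwise.

**Upper bound for $j=n$.** By (17) for $G'$, $\pi_{n,\varepsilon}$ is the space of constant functions in $J_{-\varepsilon}(0,0)\otimes\det\cong J_{-\varepsilon}(m,0)$. Hence
$$\mathcal M\subset\operatorname{Hom}_{G'}\big(I_{-\delta}(i-1,i-1),\,J_{-\varepsilon}(m,0)\big).$$
If $i<n$, the right side is zero by Theorem 2(b) and (c). If $i=n$, then $(\lambda,\nu)=(m,0)$ is not special, so the right side is $\mathbb CA$.

It remains to exclude $A\in\mathcal M$ when $i=n$ and $\delta\ne\varepsilon$. An operator with constant values has a kernel that is invariant under translations along $\mathbb R^m$. Here $s=-1$ and $\kappa=1$. On $\{x_n\ne0\}$, the entry of (1) at $e_1\wedge\dots\wedge e_m$ is therefore a nonzero multiple of
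$$\frac1{x_n}\Big(\frac{2x_n^2}{|x|^2}-1\Big).$$
This function is not invariant under those translations, so $\mathcal M=0$. $\square$
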